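\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\polylog}{polylog}
\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\treeeval}{\textsc{TreeEval}}
\newcommand{\bind}[3]{\mathbf{let}\ #1=#2\ \mathbf{in}\ #3}

\title{Evaluating Planar Circuits in Square-Root-of-Depth Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin (1977) showed that a circuit of depth $D$ can be evaluated in space about $D$. The square-root-space simulations of Williams (STOC 2025) and Shalunov (2025) are measured by total work, so they beat Borodin's bound only for circuits with fewer than about $D^2$ gates.

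We prove that a planar circuit of depth $D$ and size $s$ can be evaluated in space $O(\sqrt D\log^2 s)$, however wide it is. We also simulate $t$ rounds of a binary tree of polynomially many processors in space $\tilde O(t^{3/4})$. The second bound applies to unit-cost random access machines whose registers have unbounded length.

Every circuit of size $s$ has a planar equivalent of depth $O(s)$. Our planar bound therefore contains the results of Williams and Shalunov up to logarithmic factors, and its exponent cannot be lowered without lowering theirs.
\end{abstract}

\section{Introduction}
Two recent results show that the space needed for a computation is roughly the square root of its work:

\begin{theorem}[Williams~\cite{williams25}, Shalunov~\cite{shalunov25}]\label{thm:known}
Multitape Turing machine time $t\ge n$ can be simulated in space $O(\sqrt{t\log t})$. A circuit with $s$ gates of fan-in two can be evaluated in space $O(\sqrt{s\log s})$.
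\end{theorem}

Williams asks whether his simulation extends to stronger models. For parallel models the natural resource is depth, and the bound to beat is Borodin's~\cite{borodin77}: depth $D$ and size $s$ need only space $O(D+\log s)$. Theorem~\ref{thm:known} adds nothing to this once $s\ge D^2$.

The same is true of the known bounds for planar circuits, whose evaluation is $\mathsf P$-complete~\cite{goldschlager77}. Separators give space about $\sqrt s$~\cite{lt80,gj16}. OpenAI recently obtained space $\tilde O(T^{2/5})$ for the planar computations that arise from $T$ steps of a one-tape machine~\cite{openai26}. These bounds all grow polynomially with the work. We know of no earlier bound $D^{1-\varepsilon}$ that holds for all planar circuits of polynomial size.

We show that for planar circuits the square root applies to the depth:

\begin{theorem}[Main theorem]\label{thm:main}
Given a planar circuit of size $s$ and depth $D\ge1$ and an input to it, the output can be computed in space $O(\sqrt D\log^2 s)$.
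\end{theorem}

Input variables may be repeated and may lie anywhere in the plane. Fan-out is unrestricted, and no embedding has to be supplied. Taking configuration graphs, and applying the space hierarchy theorem, gives the two parts of the following statement.

\begin{cor}
A function with a planar circuit of size $s$ and depth $D$ has a branching program of size $2^{O(\sqrt D\log^2 s)}$. Some language in $\mathsf{SPACE}[n]$ has, for every $\varepsilon>0$, no logspace-uniform family of polynomial-size planar circuits of depth $O(n^{2-\varepsilon})$.
\end{cor}

Any circuit of size $s$ can be made planar with depth $O(s)$ (Appendix~\ref{app:planar}), and time $t$ has circuits of size $O(t\log t)$~\cite{pf79}. So Theorem~\ref{thm:main} recovers Theorem~\ref{thm:known} up to logarithmic factors. For the same reason, a bound of $D^{1/2-\varepsilon}\polylog s$ would improve the exponent in both parts of Theorem~\ref{thm:known}.

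Our second result beats Borodin's bound on a class of nonplanar computations, in which all processors are within logarithmic distance of each other.

\begin{theorem}\label{thm:tree}
Let a complete binary tree of processors of height $H$ run for $t$ rounds on input $x$, with one bit crossing each link in each direction per round. Suppose that each processor computes its messages from $x$ and its own transcript in space $\ell\ge H+\log(|x|+t)$. Then any message bit can be computed in space $O(t^{3/4}\ell^4)$.
\end{theorem}

\begin{cor}\label{cor:ram}
Consider a unit-cost RAM with registers of unbounded length, indirect addressing, addition, subtraction, halving, comparison and bitwise Boolean operations. If it takes $t$ steps on an $n$-bit input, it can be simulated in space $t^{3/4}\polylog(n+t)$.
\end{cor}

The point of the corollary is its independence of word length. Such a machine can perform $\Omega(t^2)$ bit operations, whereas the $t/\log t$ simulation of Paul and Reischuk~\cite{pr81} charges for the length of each operand. Williams has announced joint work with Sibgatullin on models beyond multitape machines~\cite{williams26}; the announcement states no bounds for them, so we cannot compare.

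We do not claim that the exponent $3/4$ is optimal. For arbitrary circuits of polynomial size, whether Borodin's bound can be beaten polynomially remains open.

\subsection{Technique outline}
We follow Shalunov's approach~\cite{shalunov25}. He cuts a circuit into blocks and gathers the wires between them into ``cables'' of about $b$ bits, so that each block has two predecessors. The result is a tree evaluation instance of small height $h$, which the procedure of Cook and Mertz~\cite{cm24} solves in space $O(h\log b+b)$.

His blocks contain $b$ gates each, so the height is about $s/b$. To reach height about $D/b$ we need blocks that are $b$ levels deep and arbitrarily large, yet still have narrow cables. In a grid this is immediate, and we record it only as a warm-up:

\begin{prop}
Suppose that gate $j$ of each level reads gates $j$ and $j+1$ of the level below. Then depth $D$ can be evaluated in space $O(\sqrt{D\log D}+\log s)$.
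\end{prop}
\begin{proof}
Cut every $b$th level into runs of $b$ consecutive gates. Each run is determined by two runs $b$ levels below it. This is a binary tree evaluation instance of height $\lceil D/b\rceil$ with $b$-bit values. Take $b\approx\sqrt{D\log D}$.
\end{proof}

In a general planar circuit, one gate can depend on a huge number of gates $b$ levels below. Call these gates ports. We bisect the ports recursively, and give each interval of ports a block containing the gates that first combine its two halves. The main point is that few wires leave an interval:

\begin{lemma}[Narrow cables (simplified)]
Suppose that all ports are attached to one connected part of the circuit below them. Then they can be ordered so that, for every interval, each level has at most two gates where a signal from that interval alone meets a signal from outside it.
\end{lemma}

Three such gates would give a $K_{3,3}$ minor, whose other side consists of the interval, its complement and the output. So $b$ levels of the circuit become $O(\log s)$ levels of a tree with $O(b)$-bit values. The full statement is Lemma~\ref{lem:cables}. The recursion resembles the trapezoid decompositions used for grid computations~\cite{fs05}.

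The part of the circuit below the ports need not be connected. However, any two subcircuits that each contain more than half of the gates must intersect. We take as ports only the gates fed by such subcircuits, and evaluate the others by a separate recursion. As in Spira's balancing argument~\cite{spira71}, that recursion halves the size each time.

Theorem~\ref{thm:tree} uses the two time scales of the one-tape simulation~\cite{openai26}. That simulation keeps the recent history in shared registers and enumerates the next few steps, paying for the enumeration only on calls into the distant past. The recent history of a whole network is too large to keep. We keep only the links along one path of the tree, and let the rest of the network be a polynomial of exponential degree in them.

\subsubsection*{Outline}
Section~\ref{sec:prelims} fixes the models and states the results we cite. Section~\ref{sec:partition} constructs the cables, and Section~\ref{sec:reduction} uses them to prove Theorem~\ref{thm:main}. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}. Corollary~\ref{cor:ram} is derived in Appendix~\ref{app:ram}.

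\section{Preliminaries}\label{sec:prelims}
\paragraph{Space} Space is counted in bits, and inputs are read-only. We compose algorithms in the usual way, recomputing each intermediate bit when it is requested.

\paragraph{Circuits} A circuit is a directed acyclic graph with one output gate. Its sources are labeled by constants or variables, and we substitute the given input for the variables. Every other gate has one or two inputs and computes an arbitrary Boolean function of them. The size counts all gates, including sources. The circuit is planar if its underlying undirected graph is.

A circuit is \emph{layered} if every gate has a path to the output and all such paths from a given gate have the same length. This length is the \emph{level} of the gate, and ``below'' means at a larger level. In a layered circuit, the gates at levels less than $\lambda$ form a connected set for every $\lambda\ge1$, because each has a path to the output inside that set.

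\begin{lemma}[Layering]\label{lem:layer}
A planar circuit of size $s$ and depth $D$ can be converted in space $O(\log^2 s)$ to an equivalent layered planar circuit of size at most $3s^2$ and depth at most $D$.
\end{lemma}
\begin{proof}
Delete the gates with no path to the output. Let $\lambda(v)$ be the length of a longest path from $v$ to the output. Subdivide each wire $(u,v)$ with $\lambda(u)-\lambda(v)-1$ identity gates. This preserves planarity and adds at most $2sD$ gates. The existence of a path of a given length in a DAG is an $\mathsf{NL}$ question, so Savitch's theorem~\cite{savitch70} gives the space bound.
\end{proof}

The \emph{cone} $G_v$ of a gate $v$ is the subcircuit formed by $v$ and its ancestors, with output $v$. Cones are connected, and every cone of a layered planar circuit is layered and planar.

\paragraph{Graphs} Minors of planar graphs are planar, and $K_{3,3}$ is not. Suppose the edges at a vertex of a plane graph are divided into two groups, each consecutive in the cyclic order. Splitting the vertex into one vertex per group then preserves planarity. A planar embedding can be computed in logarithmic space~\cite{am04,reingold08}.

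\paragraph{Tree evaluation} We need only the binary case.

\begin{define}[Tree evaluation]
A $\treeeval$ instance is a complete binary tree of height $h$ with a $\beta$-bit string at each leaf and the table of a function $\bit^{2\beta}\to\bit^\beta$ at each internal node. The value of an internal node is its function applied to the values of its children. The task is to compute the value of the root.
\end{define}

\begin{theorem}[Cook--Mertz~\cite{cm24,goldreich24}]\label{thm:cm}
For $\beta\ge2$, $\treeeval$ can be solved in space $O(h\log\beta+\beta)$.
\end{theorem}

\section{Planar partitioning}\label{sec:partition}
Let $G$ be a layered planar circuit with $N$ gates, let $b\ge1$, and let $z$ be a gate at level $i-b$. The \emph{window} consists of the levels $i-b,\dots,i$. Let $P$ be a set of gates at level $i$, called \emph{ports}. A \emph{side gate} is a source in the window, or a gate at level $i$ that is not a port.

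To evaluate a gate \emph{by search} means to evaluate its inputs recursively, stopping at gates whose values are supplied. Put $r=\lceil\log_2N\rceil$. The dyadic intervals are $[2^r]=\{1,\dots,2^r\}$, its two halves, their halves, and so on.

\begin{lemma}[Narrow cables]\label{lem:cables}
Suppose that some connected set $K$ of gates below level $i$ contains an input of every port. Then there are an ordering $p_1,\dots,p_m$ of $P$ and, for each dyadic interval $I$, a set $X_I$ of gates in the window with these properties:
\begin{enumerate}
\item $|X_I|\le2b+1$, and $X_{[2^r]}=\{z\}$.
\item If $I$ has halves $I_0,I_1$, every gate of $X_I$ can be evaluated by a search inside the window that stops at side gates and at $X_{I_0}\cup X_{I_1}$.
\item If $I=\{k\}$, the same holds for a search that stops at side gates and, when $k\le m$, at $p_k$.
\item Given $G,z,i,P$, the ordering and the sets $X_I$ can be computed in space $O(\log^2N)$.
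\end{enumerate}
\end{lemma}

\paragraph{Symbols and indices} We write $k$ for the index of a port, $I$ for a dyadic interval, $\lambda$ for a level, and $v,w$ for gates. When both $v$ and $w$ appear, $v$ is an input of $w$.

\subsection{Construction}
\paragraph{Ordering the ports} Form a graph $G^+$ from the gates at levels at most $i$ and one new vertex $\kappa$, adjacent exactly to the ports. If there are ports, $G^+$ is a minor of $G$: contract $K$ to $\kappa$, then delete the other gates below level $i$ and any unwanted edges. Hence $G^+$ is planar. Compute an embedding, and number the ports in their cyclic order around $\kappa$, starting from the one with the least name.

\paragraph{Blocks} For a gate $v$ in the window, let
\[
A(v)=\{k: \text{there is a directed path, possibly of length zero, from $p_k$ to $v$}\}.
\]
Thus $A(p_k)=\{k\}$, and side gates have $A(v)=\emptyset$. Above level $i$, $A(w)$ is the union of the sets $A(v)$ over the inputs $v$ of $w$. Say that $v$ \emph{belongs to} $I$ if $\emptyset\ne A(v)\subseteq I$. The block of $I$ consists of the gates that belong to $I$ but to neither of its halves.

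\paragraph{Cables} The cable of $I$ carries the values that leave $I$:
\[
\partial I=\{v: v\text{ belongs to }I\text{ and feeds a gate $w$ in the window with }A(w)\not\subseteq I\}.
\]
A wire that skips several generations of intervals is carried by each cable on its way, which amounts to subdividing it. Finally, let $X_I=\partial I\cup\{z\}$ if $A(z)\subseteq I$, and $X_I=\partial I$ otherwise.

\subsection{Analysis}
\begin{description}
\item[Width] Call a gate $w$ in the window a \emph{junction} if one of its inputs belongs to $I$ and $A(w)\not\subseteq I$. The other input $v'$ of a junction must have $A(v')\not\subseteq I$. So each junction accounts for exactly one member of $\partial I$. Junctions occur on the $b$ levels $i-b,\dots,i-1$, and we show that each level has at most two.

Suppose that $w_1,w_2,w_3$ are distinct junctions at level $\lambda$. Then $\lambda\ge1$, since level $0$ holds only the output. The ports with indices in $I$ and the remaining ports form two nonempty groups, each cyclically consecutive around $\kappa$. Split $\kappa$ into a vertex $\kappa_1$ for the first group and a vertex $\kappa_2$ for the second. The resulting graph is planar. Consider the three disjoint sets
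\begin{align*}
S_1&=\{\kappa_1\}\cup\{v\text{ at a level in }(\lambda,i]:\ \emptyset\ne A(v)\subseteq I\},\\
S_2&=\{\kappa_2\}\cup\{v\text{ at a level in }(\lambda,i]:\ A(v)\not\subseteq I\},\\
S_3&=\{v\text{ at a level less than }\lambda\}.
\end{align*}
For a gate $v\in S_1$, choose $k\in A(v)$ and a directed path from $p_k$ to $v$. Every gate $u$ on it has $k\in A(u)\subseteq A(v)\subseteq I$, so the path lies in $S_1$. Since $p_k$ is adjacent to $\kappa_1$, the set $S_1$ is connected. For a gate $v\in S_2$, choose $k\in A(v)\setminus I$. Every gate on a path from $p_k$ to $v$ has $k$ in its set, so $S_2$ is connected too. The set $S_3$ is connected because $G$ is layered.

Each $w_j$ has an input in $S_1$, has an input in $S_2$, and feeds a gate in $S_3$. Contracting the three sets gives a $K_{3,3}$ minor, a contradiction.

Therefore $|\partial I|\le2b$. Also $\partial[2^r]=\emptyset$ and $A(z)\subseteq[2^r]$, which proves property 1.

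\item[Evaluation] Start a search from a gate of $X_I$. It can leave the window only by passing through a port, since all other gates at level $i$ are side gates. Every gate $v$ that it visits has $A(v)\subseteq I$. If $I=\{k\}$, the only port it can reach is thus $p_k$, which proves property 3.

Now let $I$ have halves $I_0,I_1$. We claim that every visited gate $v$ belonging to a half $I_c$ lies in $X_{I_c}$.

If $v$ is the starting gate, then $v=z$ or $v\in\partial I$. In the first case $v\in X_{I_c}$ by definition. In the second, $v$ feeds a gate $w$ with $A(w)\not\subseteq I$, so $v\in\partial I_c$.

Otherwise the search reached $v$ from a gate $w$ at which it did not stop. By induction along the search, $w$ does not belong to $I_c$. As $A(w)\supseteq A(v)\ne\emptyset$, this means $A(w)\not\subseteq I_c$, and again $v\in\partial I_c$.

Every visited port belongs to one of the halves, so the search stops there. This proves property 2.

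\item[Complexity] The graph $G^+$ is defined without reference to $K$, and it and its embedding are computable in logarithmic space. Testing $k\in A(v)$ is a reachability question, which takes space $O(\log^2N)$. Membership in $X_I$ is decided by loops over gates and ports around such tests. This proves property 4. \qed
\end{description}

\section{Circuit evaluation reduction}\label{sec:reduction}
In a layered circuit $G$ with $N$ gates, call a gate $v$ \emph{heavy} if its cone $G_v$ has more than $N/2$ gates, and \emph{light} otherwise. The reduction may ask for the values of light gates.

\begin{theorem}\label{thm:reduction}
Let $G$ be a layered planar circuit with $N\ge2$ gates and depth at most $D$, and let $b\ge1$. There is a $\treeeval$ instance with $\beta=2b+1$ and height $h=O((D/b+1)\log N)$ whose root value begins with the output of $G$.

Each bit of the instance can be computed in space $O(h+b+\log^2N)$, using an oracle for the values of light gates.
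\end{theorem}

\begin{proof}
For each positive multiple $i$ of $b$, let $P_i$ be the set of gates at level $i$ that have a heavy input. Let $K_i$ be the union of the cones of the heavy gates at level $i+1$. These cones are connected, and any two intersect because each has more than $N/2$ gates. So $K_i$ is connected. It lies below level $i$ and contains an input of every member of $P_i$.

Lemma~\ref{lem:cables} therefore applies with ports $P_i$ to every gate $z$ at level $i-b$. Write $X_{z,I}$ for the sets it provides. Each side gate is a source or has only light inputs, so its value can be found with at most two oracle calls.

Label the nodes of a complete binary tree of height $h=(\lfloor D/b\rfloor+1)(r+1)$ as follows. A label is either a pair $(z,I)$, where the level of $z$ is a multiple of $b$, or the symbol $\bot$. The root is labeled $(\text{output},[2^r])$.
\begin{enumerate}
\item If $I$ has halves $I_0,I_1$, the children of $(z,I)$ are $(z,I_0)$ and $(z,I_1)$.
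\item If the window of $z$ has a $k$th port $p_k$, the children of $(z,\{k\})$ are $(p_k,[2^r])$ and $\bot$.
\item In all other cases both children are $\bot$.
\end{enumerate}
Each window takes $r+1$ levels of the tree, and $P_i$ is empty for $i>D$. Hence all leaves are labeled $\bot$.

Nodes labeled $\bot$ have the constant value zero. The intended value of $(z,I)$ is the list of values of the gates in $X_{z,I}$, ordered by name and padded with zeros to $2b+1$ bits. The function at that node reads its two arguments as the intended values of its children and runs the searches of Lemma~\ref{lem:cables}. In case 2 it uses the fact that $X_{p_k,[2^r]}=\{p_k\}$. This defines a function on all pairs of arguments. By properties 2 and 3 and induction from the leaves, every node takes its intended value. The root lists only the output gate.

To compute a bit of the instance, first find the label of the requested node by following its $h$-bit address from the root. Then run one search. The search has depth at most $b$. At each step it remembers which input it is exploring and at most one finished value, so it needs $O(b)$ bits; the current gate is recovered by replaying these choices.

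Testing heaviness, testing membership in $X_{z,I}$ and finding the position of a gate in that set all reduce to reachability, counting and property 4. They take space $O(\log^2N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the depth $D$ in space $O(\log^2s)$. If $D<\log^2s$, evaluate the output by a plain search, in space $O(D+\log s)$.

Otherwise, layer the circuit by Lemma~\ref{lem:layer} and put $b=\lceil\sqrt D\log s\rceil$. We evaluate a gate $v$ recursively. If $v$ is a source, read its label. If not, run the algorithm of Theorem~\ref{thm:cm} on the instance that Theorem~\ref{thm:reduction} gives for $G_v$, generating its bits on demand. Answer each oracle call by recursing on the requested light gate.

Each cone is specified by the name of its output, and has at most $3s^2$ gates and depth at most $D$. Hence $h=O(\sqrt D)$, and one level of the recursion uses space
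\[
O(h\log b+b+\log^2s)=O(\sqrt D\log s).
\]
The size of the cone drops by at least half with each recursive call, so the recursion has $O(\log s)$ levels.
\end{proof}

\begin{remark}
The same proof works on any fixed surface. Minors and vertex splitting preserve embeddability, and an embedding can be found in logarithmic space~\cite{ek14}. By Euler's formula, $K_{3,2\gamma+3}$ does not embed in a surface of Euler genus $\gamma$. So the cables have width at most $(2\gamma+2)b$.
\end{remark}

\section{Tree networks}\label{sec:tree}
We now prove Theorem~\ref{thm:tree}. In each round, a fixed algorithm computes the bits that processor $v$ sends. It has read-only access to $x$, $v$, the round number, and all bits that crossed the links of $v$ in earlier rounds. By clocking it, we may assume that it halts within space $O(\ell)$ on every transcript, genuine or not.

Let $a\ge2$ be the least power of two with $a^4\ge t$, and pad the run to $a^4$ rounds. A \emph{window} is a group of $a$ rounds and an \emph{epoch} is a group of $a$ windows, so there are $a^2$ epochs. Fix an epoch, and call the messages of earlier epochs \emph{old bits}. We write each message of this epoch as a shallow expression in the old bits, and then evaluate the expressions of all epochs in shared registers.

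\subsection{Construction}
All polynomials have coefficients in $\F_2$, and old bits count as constants. Fix a processor $v$ with children $v0,v1$, and a window $j\in[a]$.

Let $Y_j$ be $2a$ variables for the messages on the parent link of $v$ in window $j$. Let $Z_j=(Z^0_j,Z^1_j)$ be $4a$ variables for its child links. Thus $Z^c$ serves as the vector $Y$ of the child $vc$. The letters $p$ and $q=(q_0,q_1)$ range over Boolean values of $Y_j$ and $Z_j$. The root has no $Y$ or $p$. A leaf has no $Z$ or $q$, and its child factors below are omitted.

\paragraph{Local checks} Given $p$ and $q$, one can check in space $O(\ell)$ that $v$ obeys its algorithm throughout window $j$. The check reads old bits and $Y_{<j},Z_{<j}$, at most one bit per step. We may assume that it halts within $\Gamma=2^{O(\ell)}$ steps, where $\Gamma$ is a power of two, and that it has one accepting configuration, which loops.

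Form its transition matrix $B$. A step that reads a bit $y$ contributes $1-y$ to the entry for answer $0$, and $y$ to the entry for answer $1$. Any other step contributes $1$. Let $V^{p,q}_{v,j}(Y_{<j},Z_{<j})$ be the entry of $B^\Gamma$ from the start configuration to the accepting one. This polynomial has degree at most $\Gamma$ and equals the result of the check on Boolean arguments.

\paragraph{Responses} Put $\operatorname{eq}(p,Y_j)=\prod_u(1+p_u+Y_{j,u})$. Working up from the leaves, and by induction on $j$, define
\begin{align*}
W^{p,q}_{v,j}(Y_{<j},Z_{<j})&=V^{p,q}_{v,j}(Y_{<j},Z_{<j})\,R^{q_0}_{v0,j}(Z^0_{<j})\,R^{q_1}_{v1,j}(Z^1_{<j}),\\
S_{v,j}(Y_{\le j},Z_{<j})&=\sum_{p,q}q\cdot\operatorname{eq}(p,Y_j)\,W^{p,q}_{v,j}(Y_{<j},Z_{<j}),\\
M_{v,j}(Y_{\le j})&=S_{v,j}(Y_{\le j},M_{v,<j}),\\
R^p_{v,j}(Y_{<j})&=\sum_qW^{p,q}_{v,j}(Y_{<j},M_{v,<j}).
\end{align*}
Here $S$ and $M$ are vectors of $4a$ polynomials. The intent is that $M$ gives the messages on the child links, and that $R^p$ tests whether the subtree of $v$ is consistent with $p$.

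\paragraph{Expressions} An \emph{expression} is a constant, a variable, an old bit, a sum or product of expressions, or a binding $\bind{U}{(E_1,\dots,E_m)}{E}$. A binding denotes the polynomial obtained by substituting the $E_u$ for the variables $U$ in its \emph{body} $E$.

We express $V$ by repeated squaring of $B$, and $W$ and $S$ as displayed. For a dyadic interval $J\subseteq[a]$, define a vector $T_v[J]$ of expressions for $(Z_j)_{j\in J}$ in terms of $Y$ and $Z_{<\min J}$. Set $T_v[\{j\}]=S_{v,j}$. If $J$ has halves $J',J''$, the coordinates in $J'$ are those of $T_v[J']$, and those in $J''$ are
\[
\bind{Z_{J'}}{T_v[J']}{T_v[J'']}.
\]
The coordinates of $T_v[[a]]$ for window $j$ then denote $M_{v,j}$ and involve only $Y_{\le j}$. We express $R^p_{v,j}$ by binding $Z_{<j}$ to the corresponding coordinates of $T_v[[a]]$, with body $\sum_qW^{p,q}_{v,j}$.

Finally, consider a message on a child link of $v$. For each processor $u$ on the path from the root to $v$, in that order, bind the variables $Z$ of $u$ to $T_u[[a]]$. The innermost body is the variable for the desired message.

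\subsection{Analysis}
\begin{description}
\item[Correctness] Give $Y$ its true value. We claim that $M_{v,j}$ is the true value of $Z_j$. We also claim that $R^p_{v,j}$ is the indicator of the following event: the subtree of $v$, resumed from the true run at the start of window $j$ and fed the downward bits of $p$, answers with the upward bits of $p$.

Use induction on the height of $v$ and then on $j$, so that $M_{v,<j}$ is true. Then $W^{p,q}_{v,j}$ is $1$ if $v$ obeys its algorithm on $(p,q)$ and both child subtrees answer as in $q$, and it is $0$ otherwise.

Each round is determined by the earlier ones. So, given the downward bits of $p$, exactly one choice of the other bits of $(p,q)$ has this property, namely the run of the resumed subtree. Summing over $q$ proves the claim for $R$. The factor $\operatorname{eq}$ selects the true $p$, which proves the claim for $M$.

Applying this from the root downward shows that the final expression equals the desired message.

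\item[Degree] Put $\Lambda=2a+2^{H+1}\Gamma=2^{O(\ell)}$ and $\mu_j=\Lambda^{(j-1)H}$. A variable for window $j$, on a link whose lower endpoint has depth $\delta\in[H]$, gets weight $\mu_j\Lambda^\delta$. Variables for earlier windows then have weight at most $\mu_j$.

For $v$ of height $\eta$ and depth $\delta=H-\eta$, we claim the following bounds on weighted degree:
\[
\deg W_{v,j},\ \deg R_{v,j}\le(2^{\eta+1}-1)\Gamma\mu_j,
\qquad
\deg S_{v,j}\le\mu_j\Lambda^{\delta+1}.
\]
The bound on $W$ follows from $\deg V\le\Gamma\mu_j$ and the bound on $R$ for the children. Multiplying by $\operatorname{eq}$ adds at most $2a\mu_j\Lambda^\delta$, which gives the bound on $S$. That bound is the weight of $Z_j$, so substituting $S_{v,j}$ for $Z_j$ never raises the weighted degree. This gives the bound on $R$.

In particular, the body of every binding has ordinary degree at most $\Lambda^{aH}$ in its free variables.

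\item[Shape] The expression for $V$ has depth $O(\ell)$. Each level of the network adds $O(\log a)$ to the depth, and the final bindings add at most $H$. The total depth is $O(\ell^2)$. Every sum or product has $2^{O(a+\ell)}$ terms, and every binding has at most $4a^2$ variables. The current subexpression is determined, within the space charged below, by the indices chosen on the way to it.

\item[Evaluation] Choose a field $\F$ of characteristic two with $|\F|-1>\Lambda^{aH}$ whose elements have $O(a\ell^2)$ bits. An irreducible polynomial defining it can be found by exhaustive search in that much space. We have $\sum_{\alpha\in\F^*}\alpha^e=0$ for $0<e<|\F|-1$, and $|\F^*|$ is odd. So every polynomial $f$ of degree less than $|\F|-1$ satisfies the identity used by Cook and Mertz:
\begin{equation}\label{eq:interp}
\sum_{\alpha\in\F^*}f(\alpha\tau+y)=f(y)\qquad\text{for all vectors }\tau,y.
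\end{equation}

Allocate $O(\ell^2)$ registers $Q_1,Q_2,\ldots\in\F^{4a^2}$, shared by all epochs. A binding at depth $\rho$ of its epoch's expression keeps its variables in $Q_\rho$. Our evaluator has this guarantee: for arbitrary register contents, it returns the value of a subexpression at the current values of its free variables, and leaves all registers as it found them.

Constants and variables are read directly. Sums and products are computed term by term with one accumulator. An old bit is computed by evaluating its own expression, which belongs to an earlier epoch and has no free variables.

For a binding $\bind{U}{(E_1,\dots,E_m)}{E}$ at depth $\rho$, start an accumulator at zero and do the following for each $\alpha\in\F^*$:
\begin{enumerate}
\item Multiply $Q_\rho$ by $\alpha$. For each $u$, evaluate $E_u$ and add the result to coordinate $u$ of $Q_\rho$.
\item Evaluate $E$, reading $U$ from $Q_\rho$, and add the result to the accumulator.
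\item Evaluate each $E_u$ again and subtract it. Then divide $Q_\rho$ by $\alpha$.
\end{enumerate}
The free variables of the $E_u$ are in registers of index less than $\rho$. So their values do not depend on $Q_\rho$ and are the same in steps 1 and 3. Hence $Q_\rho$ is restored, and by \eqref{eq:interp} and the degree bound the accumulator ends with the value of the binding. The guarantee follows by induction on the epoch and then on the expression.

\item[Space] The registers take $O(\ell^2)\cdot4a^2\cdot O(a\ell^2)=O(a^3\ell^4)$ bits. A stack frame holds a constant number of indices and field elements, which is $O(a\ell^2)$ bits. At any time there are $O(\ell^2)$ frames for each of at most $a^2$ epochs, so the stack also takes $O(a^3\ell^4)$ bits. Since $a=O(t^{1/4})$, Theorem~\ref{thm:tree} follows. \qed
\end{description}

\appendix

\section{Planar circuits of linear depth}\label{app:planar}
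The following construction is standard. We include it because we need its depth bound.

\begin{prop}
A circuit of size $s$ can be converted in space $O(\log^2s)$ to an equivalent planar circuit of size $O(s^2)$ and depth $O(s)$.
\end{prop}
\begin{proof}
Sort the gates topologically, for instance by the length of a longest path from a source. Put gate $j$ at the grid point $(2j,j)$, and run its output to the right along row $j$. Its inputs branch off their rows and run upward in columns $2j-1$ and $2j$. The wire in column $2j-1$ turns right at row $j$ to enter the gate.

Suppose a horizontal signal $x$ crosses a vertical signal $y$. Put identity gates for $x$ and $y$ to the left of and below the crossing, and compute $c=x\oplus y$ at its center. Send $c\oplus y$ to the right and $c\oplus x$ upward. This gadget is planar and passes both signals on.

All wires between grid points go right or up. So the circuit is acyclic, and every path meets $O(s)$ grid points, each holding $O(1)$ gates.
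\end{proof}

\section{Unit-cost random access machines}\label{app:ram}
The machine has finitely many named registers and an unbounded array, all holding nonnegative integers. Initially one register holds the integer with binary expansion $1x$, and everything else is zero. In one step the machine can:
\begin{itemize}
\item set a register to a constant, or copy a register;
\item add, subtract (truncating at zero), halve (rounding down), or apply bitwise AND, OR or XOR;
\item load or store the array entry whose address is in a register;
\item branch on a comparison, or halt.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:ram}]
Try the time bounds $t=2,4,8,\ldots$ until the machine halts. Within $t$ steps, all values have at most $n+t+O(1)$ bits. Let $L$ be the least power of two above this bound, and use a tree with $L$ leaves.

Number the initial values, and number the value created in each step. Leaf $j$ is responsible for bit $j$ of every value. It records each new bit in its transcript by sending it upward. All steps follow one fixed schedule of rounds, so a processor can locate any earlier message in logarithmic space.

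At the start of each step, the root broadcasts the program counter and the number of the value held in each named register. The leaves look up their operand bits. Bitwise operations are local. Addition, subtraction, halving and comparison take a constant number of passes up and down the tree, by carry lookahead.

For the array we use a prime $\pi$ of $O(\log(n+t))$ bits. On each load or store, leaf $j$ sends its address bit times $2^j$ modulo $\pi$, and the tree adds these modulo $\pi$. On a load, the root finds in its transcript the latest store with the same residue. If there is none, the result is zero. Otherwise the root broadcasts the number of that store's address, and the tree compares the two addresses exactly. If they are equal, the result is the value stored. If they differ, the run aborts.

A run that does not abort is correct, because equal addresses have equal residues. There are at most $t^2$ nonzero differences between addresses of the true computation, each with at most $L$ prime factors. So one of the first $t^2L+1$ primes causes no abort, and we try them in order.

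Each step takes $O(\log^2(n+t))$ rounds, and every processor runs in space $O(\log(n+t))$. At the end the root sends two bits, indicating acceptance, rejection, timeout or abort. Theorem~\ref{thm:tree} computes them in space $t^{3/4}\polylog(n+t)$.
\end{proof}

\end{document}
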